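\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Hm}{\mathsf H}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title{Realization of Bruhat numbers and the values of the torsion of a Morse function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pushkar and Tyomkin attached to a strong Morse function and a field a sequence of rook matrices, whose non-zero entries are called Bruhat numbers. They proved that the alternating product of these numbers does not depend on the function if the manifold has no homology in intermediate degrees. We determine exactly which sequences of rook matrices occur on a given closed manifold of dimension at least two, over any field of characteristic other than two. Apart from the numbers of critical points, the answer depends only on integral homology. We deduce the set of all values of the alternating product and a necessary and sufficient condition for it to be independent of the function. In dimension at least three we obtain such a condition for twisted coefficients as well.

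The algebraic part of the argument describes the Bruhat numbers of all based complexes of free abelian groups with prescribed homology.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The context}
Throughout, $M$ is a closed connected smooth manifold of dimension $n\ge2$. A Morse function $f$ on $M$ is \emph{strong} if no two critical points share a value. The set $X_k$ of its critical points of index $k$ is then linearly ordered, and a generic metric gives the Morse differentials $\p_k\colon\Z^{X_k}\to\Z^{X_{k-1}}$. Over a field $\F$, multiplication on both sides by upper unitriangular matrices brings $\p_k$ to a unique \emph{rook matrix} $R_k$, that is, a matrix with at most one non-zero entry in each row and column. It does not depend on the metric \cite{PT}. We call $R=(R_1,\dots,R_n)$ the \emph{rook sequence} of $f$.

A non-zero entry in column $u$ and row $l$ defines a \emph{Barannikov pair} $P=(u,l)$, with \emph{upper} point $u$ and \emph{lower} point $l$. The degree of $P$ is the index of $l$. The entry itself is the \emph{Bruhat number} $\lambda_P$. No point lies in two pairs, and unpaired points are called \emph{homological}. Reorienting a point changes the sign of the number on its pair only, so we consider all Bruhat numbers up to sign. They lie in the prime field of $\F$. The \emph{torsion} of $f$ is
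\[
\tau(f,\F)=\prod_P\lambda_P^{(-1)^{\deg P+1}}\in\F^*/\pm1 .
\]

Pushkar and Tyomkin proved that $\tau(f,\F)$ is independent of $f$ if $\Hm_k(M;\F)=0$ for $0<k<n$ \cite[Theorem 0.2]{PT}. They proved the same for the twisted torsion when all twisted homology vanishes \cite[Theorem 0.3]{PT}. They also showed that any single number of the prime field can be a Bruhat number if $n\ge4$ \cite[\S5.2]{PT}. One would like to know whether these hypotheses are necessary, what happens without them, and which other relations Bruhat numbers satisfy. We address these questions by finding all rook sequences that occur on $M$.

\subsection{Which Bruhat numbers occur}\label{s:intro}
An abstract \emph{rook sequence} consists of finite ordered sets $X_k$ of points of degree $k$ and rook matrices $R_k\colon\F^{X_k}\to\F^{X_{k-1}}$ such that no point is both upper and lower. We need three notions.
\begin{itemize}
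\item A pair $P=(u,l)$ lies \emph{inside} a pair $Q=(u',l')$ of the same degree, written $P\subset Q$, if $l'<l$ and $u<u'$.
\item A \emph{link} is a couple of points $x<y$ of the same degree whose kinds are, in this order, (upper, homological), (homological, lower) or (upper, lower). It \emph{touches} the pairs containing $x$ or $y$.
\item A \emph{cyclic series} of a finite abelian group is the list of orders of the successive quotients of a filtration with cyclic, possibly trivial, quotients.
\end{itemize}
Put $b_k=\dim\Hm_k(M;\Q)$ and $A_k=\Tors\Hm_k(M;\Z)$. Here is the main result in its simplest case.

\begin{thm}\label{t:orient}
Let $M$ be orientable and $n\ge3$. A rook sequence $(R_1,\dots,R_n)$ over $\Q$ comes from a strong Morse function on $M$ if and only if the following conditions hold.
\begin{enumerate}[label=\arabic*)]
\item There are $b_k$ homological points of degree $k$, and some Morse function on $M$ has $\#X_k$ critical points of index $k$ for all $k$.
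\item The lowest point of $X_0$ and the highest point of $X_n$ are homological, and all pairs of degrees $0$ and $n-1$ have numbers $\pm1$.
\item Delete the points of degrees $0$ and $n$ together with their partners. Then one can assign positive integers $d_P$ to the remaining pairs, $m_\sigma$ to the links and $r_{PQ}$ to the inclusions $P\subset Q$ so that
\begin{equation}\label{e:main}
|\lambda_P|=d_P\prod_{\sigma\text{ touches }P}m_\sigma\ \prod_{Q\supset P}r_{PQ}\ \prod_{Q\subset P}r_{QP}^{-1},
\end{equation}
and for $1\le k\le n-2$ the numbers $d_P$ with $\deg P=k$, listed in the order of lower points, form a cyclic series of $A_k$.
\end{enumerate}
\end{thm}

The full statement, Theorem~\ref{t:main}, also covers non-orientable manifolds, surfaces and all odd characteristics. In characteristic two every Bruhat number equals $1$. A rook sequence does not record how critical values of different indices are interleaved, and we do not classify that. It is not governed by homology (Remark~\ref{r:cup}).

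\subsection{The values of the torsion}
Put $t(M)=\prod_k|A_k|^{(-1)^{k+1}}$. Let $I_k$ be the set of positive integers if $b_k\ne0$, and $\{1\}$ otherwise. Let $\beta=0$ if $M$ is orientable and $\beta=b_{n-1}$ if it is not.

\begin{thm}\label{t:values}
As $f$ runs over all strong Morse functions on $M$, the number $|\tau(f,\Q)|/t(M)$ takes exactly the following values.
\begin{enumerate}[label=\arabic*)]
\item If $n=2$: the numbers $2^j$ with $0\le j\le\beta$.
\item If $b_k\neq0$ for some $2\le k\le n-2$: all positive rational numbers.
\item In the remaining cases: the numbers $a\,(a'/2^{\beta})^{(-1)^{n-1}}$ with $a\in I_1$ and $a'\in I_{n-1}$.
\end{enumerate}
\end{thm}

For example, on the Klein bottle $|\tau|$ is $2$ or $4$. On an orientable $3$-manifold with $b_1>0$ it runs over all positive multiples of $|A_1|$.

Now let $\pi=\pi_1(M)$ and let $\rho\colon\Z[\pi]\to\F$ be a ring homomorphism. Denote its image by $S$, the field of fractions of $S$ by $K$, and put $G=\rho(\pm\pi)$. The Morse complex twisted by $\rho$ has its own Bruhat numbers, and their alternating product is an element $\tau(f,\rho)\in K^*/G$ \cite[\S4.3]{PT}.

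\begin{thm}\label{t:twisted}
Let $n\ge3$. Then $\tau(f,\rho)$ is independent of $f$ if and only if $\Hm_k(M;\rho)=0$ for all $0<k<n$, or the group $K^*/G$ is trivial. If $\Hm_k(M;\rho)\ne0$ for some $2\le k\le n-2$, then $\tau(f,\rho)$ takes every value in $K^*/G$.
\end{thm}

We do not treat twisted coefficients on surfaces. Without twisting the criterion covers surfaces too.

\begin{cor}\label{c:iff}
The torsion $\tau(f,\F)$ is independent of $f$ if and only if $\Hm_k(M;\F)=0$ for all $0<k<n$, or $\F$ has characteristic $2$ or $3$, or $M$ is an orientable surface.
\end{cor}

\subsection{Related work}
The pairs are due to Barannikov \cite{Bar}. Bruhat numbers and their interpretation as a torsion come from \cite{PT}; see also \cite{PT2}. The idea of creating Bruhat numbers by births, handle slides and exchanges of critical values is taken from \cite[\S5.2]{PT}, where it also gives a dependence of $\tau$ on $f$ for $\mathbb{CP}^2$. Casals \cite{Cas} identified certain products of Bruhat numbers with cluster variables on braid varieties, which makes them integer polynomials in handle slide parameters.

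For a single unimodular matrix, formula \eqref{e:main} is a global form of the description of non-empty Kloosterman sets by D\k{a}browski and Reeder \cite[Proposition 3.3]{DR}, recalled in \cite[\S2]{BM}. Lemma~\ref{l:orders} is essentially their result, and we follow their use of reduced words. Cyclic series belong to the theory of Hall algebras \cite[Chapter II]{Mac}, and the facts on signed graphs in \S\ref{s:graphs} are close to \cite{Zas}. Realizing changes of basis by handle slides goes back to Smale; we use Milnor's account \cite{Mil}.

\subsection{Organization of the paper}
Sections 1 and 2 are algebraic: the first deals with lattices and the second with complexes. Section 3 passes to manifolds and proves the classification. Section 4 contains the results on torsion. The steps of a construction are enclosed between $\vartriangleright$ and $\vartriangleleft$.

\section{Lattices in enhanced vector spaces}
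In this section we study how the leading coefficients of a lattice change when the basis is reordered or the lattice is enlarged.

\subsection{The type of a lattice}
Let $X$ be a finite set with a linear order $<$. It makes $V=\Q^X$ an enhanced vector space in the sense of \cite{PT}. Let $V^x$ be the span of all $y\le x$. A \emph{lattice} is a subgroup $\Lambda\subset V$ generated by a basis of $V$. The $x$-coordinates of the vectors of $\Lambda\cap V^x$ form a group $\nu(x)\Z$ with $\nu(x)>0$. We call $\nu\colon X\to\Q_{>0}$ the \emph{type} of $\Lambda$.

A lattice has type $\nu$ if and only if it has a basis of the form $\nu(x)x+(\text{lower terms})$, $x\in X$. Hence \emph{the unitriangular group preserves types and acts transitively on the lattices of each type}.

\subsection{Two orders}
Let $\prec$ be a second order on $X$. An \emph{inversion} is a couple $(x,y)$ with $x<y$ and $y\prec x$.

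\begin{lem}\label{l:orders}
A lattice of type $\nu$ for $<$ and of type $\nu'$ for $\prec$ exists if and only if one can assign positive integers $m_{xy}$ to the inversions so that, for all $x$,
\[
\nu'(x)=\nu(x)\prod_{(w,x)}m_{wx}\prod_{(x,y)}m_{xy}^{-1}.
\]
\end{lem}

\begin{proof}
Pass from $<$ to $\prec$ through orders $<_0,<_1,\dots$ by exchanging neighbours, each inversion being exchanged exactly once. Suppose that the $i$-th step exchanges $x<y$, and let $J$ be the set of elements preceding both at that moment. The type of a lattice $\Lambda$ can change only at $x$ and $y$. There it is read from the projection of $\Lambda\cap\Q^{J\cup\{x,y\}}$ to $\Q x\oplus\Q y$.

This projection has a basis $\alpha x,\ \gamma y+tx$, where $\alpha$ and $\gamma$ are the values of the type before the step. Let $m$ be the order of $t$ in $\Q/\alpha\Z$. After the step the values are $\alpha/m$ at $x$ and $m\gamma$ at $y$. This proves necessity.

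For sufficiency, start with any lattice of type $\nu$ and go through the steps. At the $i$-th step apply the map $y\mapsto y+qx$, which fixes the other basis vectors. It is unitriangular for $<_0,\dots,<_{i-1}$, so it preserves the types for these orders. It replaces $t$ by $t+q\gamma$, so a suitable $q\in\Q$ gives $m=m_{xy}$.
\end{proof}

\subsection{Enlarging a lattice}
We return to a single order.

\begin{lem}\label{l:sub}
Let $\Lambda'$ be a lattice of type $\nu'$ and let $A$ be a finite abelian group. A lattice $\Lambda\supset\Lambda'$ of type $\nu$ with $\Lambda/\Lambda'\simeq A$ exists if and only if the numbers $d(x)=\nu'(x)/\nu(x)$, $x\in X$, form a cyclic series of $A$.
\end{lem}

\begin{proof}
Given $\Lambda$, the images of the groups $\Lambda\cap V^x$ filter $A$ with quotients $\nu(x)\Z/\nu'(x)\Z$.

Conversely, take a filtration of $A$ with cyclic quotients of orders $d(x)$, and lift their generators to elements $a_x\in A$. The map $\bigoplus\nu(x)\Z x\to A$ sending $\nu(x)x$ to $a_x$ is onto, and its kernel has type $d\nu=\nu'$. A unitriangular map takes this kernel to $\Lambda'$. It takes $\bigoplus\nu(x)\Z x$ to the required $\Lambda$.
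\end{proof}

\section{Rook sequences of integral complexes}
In this section we first find all rook sequences of a given complex of free abelian groups. We then deal with the special form that a Morse differential has in the two extreme degrees.

\subsection{Formulation of results}
All complexes are free and finitely generated. A complex is \emph{based} if it has an ordered basis $X_k$ in each degree. We use two facts from \cite[\S\S1.2, 2.4]{PT}, valid over any field.

First, unitriangular changes of the bases turn all the differentials into their rook matrices simultaneously. Second, a rook matrix can be computed column by column. The rows not paired with the columns preceding $u$ form a basis of the cokernel of those columns. If column $u$ is non-zero in this cokernel, it is paired with the highest row in its expansion, and the coefficient of that row is the Bruhat number.

We write $U_k,L_k,H_k$ for the sets of upper, lower and homological points of degree $k$. A \emph{block} of a rook sequence is a maximal interval of degrees $[i,j]$ such that $R_{i+1},\dots,R_j$ are all non-zero.

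\begin{defin}
A rook sequence \emph{fits} a list of finite abelian groups $(B_k)$ if the following holds.
\begin{itemize}
\item Over $\Q$: equations \eqref{e:main} have a solution in positive integers in which, for each $k$, the $d_P$ with $\deg P=k$, in the order of lower points, form a cyclic series of $B_k$.
\item Over $\F_p$: for every block $[i,j]$ without homological points, the orders $|B_k|$ with $i\le k<j$ are prime to $p$ and
\begin{equation}\label{e:block}
\prod_{i\le\deg P<j}\lambda_P^{(-1)^{\deg P}}=\pm\prod_{i\le k<j}|B_k|^{(-1)^k}.
\end{equation}
\end{itemize}
\end{defin}

\begin{thm}\label{t:alg}
Let $C$ be a complex of free abelian groups and let $\F$ be $\Q$ or $\F_p$. Let $R$ be a rook sequence over $\F$ with $\#X_k=\rk C_k$ and $\#H_k=\dim\Hm_k(C\otimes\F)$. Then $C$ can be based so that its rook sequence is $R$ if and only if $R$ fits the groups $B_k=\Tors\Hm_k(C)$.
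\end{thm}

By the Smith normal form, $C$ is a direct sum of complexes $\Z$ and $\Z\xrightarrow{d}\Z$. It is therefore determined up to isomorphism by its ranks and its homology.

\subsection{The rational case}
Integral complexes with rook sequence $R$ correspond to families of lattices $\Lambda_k\subset\Q^{X_k}$ of type $1$ with $R_{k+1}\Lambda_{k+1}\subset\Lambda_k$. Such a complex is isomorphic to $C$ exactly when its torsion groups are $B_k$.

Put $\Lambda_k^L=\Lambda_k\cap\Q^{L_k}$, and let $\Lambda_k^U$ be the projection of $\Lambda_k$ to $\Q^{U_k}$. Since $\Q^{L_k}$ is the space of rational boundaries, the requirements on the lattices amount to
\begin{equation}\label{e:lat}
R_{k+1}\Lambda_{k+1}^U\subset\Lambda_k^L,\qquad \Lambda_k^L/R_{k+1}\Lambda_{k+1}^U\simeq B_k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:alg} over $\Q$]
Suppose that the lattices are given. Let $\prec$ be the order on $X_k$ that lists $L_k$, then $H_k$, then $U_k$, each in its original order. Its inversions are precisely the links. If $\nu$ is the type of $\Lambda_k$ for $\prec$, then $\Lambda_k^L$ and $\Lambda_k^U$ have types $\nu|_{L_k}$ and $\nu|_{U_k}$. A lower point can only be the second point of a link, and an upper point only the first. So Lemma~\ref{l:orders} gives positive integers $m_\sigma$ with
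\begin{equation}\label{e:nu}
\nu(l)=\prod_{\sigma\ni l}m_\sigma\quad(l\in L_k),\qquad \nu(u)=\prod_{\sigma\ni u}m_\sigma^{-1}\quad(u\in U_k).
\end{equation}

Identify $L_k$ with the set of pairs of degree $k$. This set has two orders, by upper points and by lower points, and the inversions are the inclusions $P\subset Q$. For the first order, the lattice $R_{k+1}\Lambda^U_{k+1}$ has type $|\lambda_P|\nu(u)$ at $P=(u,l)$. For the second it has type $d_P\nu(l)$, where the $d_P$ form a cyclic series of $B_k$, by \eqref{e:lat} and Lemma~\ref{l:sub}. Lemma~\ref{l:orders} now gives
\begin{equation}\label{e:two}
d_P\,\nu(l)=|\lambda_P|\,\nu(u)\prod_{Q\subset P}r_{QP}\prod_{Q\supset P}r_{PQ}^{-1}.
\end{equation}
In view of \eqref{e:nu}, this is \eqref{e:main}.

Conversely, take a solution of \eqref{e:main}. By Lemma~\ref{l:orders} there are lattices $\Lambda_k$ of type $1$ whose types $\nu$ for $\prec$ satisfy \eqref{e:nu}. Then \eqref{e:two} holds. By the same lemma there are lattices $\Lambda'_k\subset\Q^{L_k}$ of types $|\lambda_P|\nu(u)$ and $d_P\nu(l)$ for the two orders on pairs. Lemma~\ref{l:sub} gives $\Lambda_k''\supset\Lambda'_k$ of type $\nu|_{L_k}$ with quotient $B_k$.

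The preimage $\Lambda'''_k\subset\Q^{U_k}$ of $\Lambda'_{k-1}$ under $R_k$ has type $\nu|_{U_k}$. Choose unitriangular automorphisms of $\Q^{L_k}$ and $\Q^{U_k}$ taking $\Lambda_k^L$ to $\Lambda''_k$ and $\Lambda_k^U$ to $\Lambda'''_k$. Together with the identity of $\Q^{H_k}$ they form an automorphism of $\Q^{X_k}$ that is unitriangular for the original order. Apply it to $\Lambda_k$. The new lattices still have type $1$, and they satisfy \eqref{e:lat}.
\end{proof}

\subsection{The case of a finite field}
Here the only obstruction is a determinant.

\begin{proof}[Proof of Theorem~\ref{t:alg} over $\F_p$]
Give $C$ a basis adapted to its Smith decomposition, so that its reduction modulo $p$ is a rook sequence $R^0$. The complexes defined by $R$ and $R^0$ have the same dimensions and Betti numbers. So there is an isomorphism $\varphi$ from the first to the second. Put $\delta_k=\det\varphi_k$. The map $SL_m(\Z)\to SL_m(\F_p)$ is onto, so the basis $\varphi(X_k)$ lifts to a basis of $C_k$ if and only if $\delta_k=\pm1$. Thus $R$ is realized if and only if some $\varphi$ has all $\delta_k=\pm1$.

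Consider a block $[i,j]$ without homological points, and let $i\le k<j$. Since $\Hm_k(C\otimes\F_p)=0$, the product of the non-zero entries of $R^0_{k+1}$ is $\pm|B_k|\neq0$. Each $\delta_k$ is, up to sign, the product of the determinants of $\varphi$ on boundaries and on chains modulo boundaries. Since $\varphi$ commutes with the differentials, we get
\[
\prod_{k=i}^{j}\delta_k^{(-1)^k}=\pm\prod_{k=i}^{j-1}\Bigl(|B_k|\Big/\prod_{\deg P=k}\lambda_P\Bigr)^{(-1)^k}.
\]
So \eqref{e:block} is necessary.

For sufficiency we adjust $\varphi$ by automorphisms of its source. Scaling both points of a pair of degree $k$ by $c$ multiplies $\delta_k$ and $\delta_{k+1}$ by $c$. In each block we can therefore make $\delta_k=1$ in all degrees except one of our choice. If the block has a homological point, we choose its degree and finish by scaling that point. Otherwise the last $\delta_k$ is $\pm1$ by \eqref{e:block}.
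\end{proof}

\subsection{Signed graphs}\label{s:graphs}
From here to the end of Section 3, $\F$ is $\Q$ or $\F_p$ with $p$ odd.

A \emph{signed graph} has ordered sets $W$ of vertices and $E$ of edges, and an incidence matrix $D\colon\Z^E\to\Z^W$. Here $De=\pm v\pm v'$, where $v,v'$ are the ends of $e$; loops are allowed. An edge is \emph{negative} if the two signs agree, and \emph{positive} otherwise. A graph is \emph{balanced} if every cycle has an even number of negative edges. The cokernel of $D$ for a connected graph is $\Z$ in the balanced case and $\Z/2$ otherwise. In both cases every vertex generates it.

\begin{defin}
A rook matrix $\F^E\to\F^W$ is \emph{of balanced type} if the row of the lowest vertex is zero and every other row contains $\pm1$. It is \emph{of unbalanced type with bridges} $x_1<\dots<x_j$, where $j\ge0$, if all vertices are paired, the edges $x_i$ are unpaired, and there are paired edges $y_0<\dots<y_j$ such that
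\begin{enumerate}[label=\arabic*)]
\item $y_i<x_i$ for $1\le i\le j$;
\item the entries in the columns $y_i$ are $\pm2$, and all other non-zero entries are $\pm1$;
\item the partner of the lowest vertex is not lower than $y_0$.
\end{enumerate}
In the balanced type there are no bridges.
\end{defin}

\begin{lem}\label{l:graph}
The rook matrix of a connected signed graph is of balanced type if the graph is balanced, and of unbalanced type otherwise. The bridges can be chosen so that $\Ker D$ has a $\Z$-basis
\[
z_e=\nu(e)\,e+(\text{lower edges}),
\]
indexed by the unpaired edges, where $\nu(e)=2$ for bridges and $\nu(e)=1$ for the other edges.
\end{lem}

\begin{proof}
Start with the vertices and add the edges in increasing order. Over $\F$, only balanced components contribute to the cokernel. By induction, the unpaired vertices at each moment are the lowest vertices of the balanced components. Indeed, a new edge $e$ is of one of four kinds.
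\begin{enumerate}[label=(\alph*)]
\item It joins two components, at least one of them balanced. Then it is paired, with number $\pm1$, with the lowest vertex of the balanced one. If both are balanced, its partner is the higher of the two lowest vertices.
\item It has both ends in a balanced component and makes it unbalanced. Then it is paired with the lowest vertex of that component, with number $\pm2$.
\item It joins two unbalanced components. Then $De$ has order $2$ in the integral cokernel of the earlier edges, and $e$ is unpaired.
\item In all other cases $De$ vanishes in that cokernel, and $e$ is unpaired.
\end{enumerate}
The orders in (c) and (d) give the basis $z_e$. In a balanced graph only (a) and (d) occur, and the claim follows.

Otherwise let the $y_i$ be the edges of kind (b) and the $x_i$ those of kind (c). The number of unbalanced components rises by one at each $y_i$, falls by one at each $x_i$, and does not change otherwise. It is at least $2$ just before each $x_i$, and it ends at $1$. This gives the count of the $x_i$ and condition 1). The lowest vertex can be paired only in case (b), or by joining an unbalanced component. This gives 3).
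\end{proof}

\begin{con}\label{c:graph}
Given a rook matrix of balanced type, or of unbalanced type with given bridges, we construct a connected signed graph with this rook matrix and these bridges.

\noindent$\vartriangleright$ Let $v_0$ be the lowest vertex and $w_i$ the partner of $y_i$. Make $y_i$ a negative loop at $w_i$. All other edges will be positive. Let $x_i$ join $w_i$ to $w_0$. If $v\ne v_0$ is not among the $w_i$, let its partner join $v$ to $v_0$. If $v_0$ is paired and is not among the $w_i$, let its partner join $v_0$ to $w_0$. Make all remaining edges positive loops, at any vertices.

The edges other than loops form a spanning tree, and positive loops play no role. By 1) and 3), a vertex $v\neq v_0$ meets no other edge before its partner, and the component of $v_0$ is a star until its partner appears. So each $y_i$ is of kind (b) and each $x_i$ is of kind (c). Every other partner is of kind (a) and is paired with the prescribed vertex. \hfill$\vartriangleleft$
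\end{con}

\subsection{The core}
For a matrix $D$, let $D^\dagger$ be its transpose with both orders reversed. This operation preserves unitriangular matrices, so it commutes with taking rook matrices. Call a based complex $C_n\to\dots\to C_0$ over $\Z$ \emph{graphic} if $\p_1$ and $\p_n^\dagger$ are incidence matrices of connected signed graphs $\Gamma$ and $\Gamma^*$, with $\Gamma$ balanced. The edges of $\Gamma^*$, in particular its bridges, are points of degree $n-1$.

\begin{con}\label{c:core}
Given a graphic complex $C$ with $n\ge3$, we construct a based complex $C'$ in degrees $1,\dots,n-1$, its \emph{core}.

\noindent$\vartriangleright$ Put $C'_1=\Ker\p_1$, $C'_k=C_k$ for $2\le k\le n-2$, and $C'_{n-1}=\Hom(\Ker\p_n^\dagger,\Z)$. The last group is the quotient of $C_{n-1}$ by the saturation of the boundaries, so the differential of $C$ induces one on $C'$. Lemma~\ref{l:graph} gives bases $z_e$ of $\Ker\p_1$ and $\zeta_e$ of $\Ker\p_n^\dagger$. Use the $z_e$ in degree $1$ and the basis dual to the $\zeta_e$ in degree $n-1$, ordered as the corresponding points of $X_1$ and $X_{n-1}$. \hfill$\vartriangleleft$
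\end{con}

The homology of $C'$ is $\Hm_k(C)$ for $1\le k\le n-2$ and $\Hm_{n-1}(C)/\Tors$ in degree $n-1$. The rest of the homology of $C$ is determined by $\Gamma^*$. Namely, $\Hm_0(C)=\Z$, while $(\Hm_n(C),\Tors\Hm_{n-1}(C))$ is $(\Z,0)$ if $\Gamma^*$ is balanced and $(0,\Z/2)$ if not.

Conversely, two such graphs and any based complex $C'$ of matching ranks assemble into a graphic complex with core $C'$. One composes its extreme differentials with the inclusion $C_1'\to C_1$ and the projection $C_{n-1}\to C'_{n-1}$.

The \emph{core of a rook sequence} with chosen bridges is defined as follows: delete the points of degrees $0$ and $n$ together with their partners, and halve the number on each pair that contains a bridge.

\begin{lem}\label{l:core}
The rook sequence of $C'$ is the core of the rook sequence of $C$.
\end{lem}

\begin{proof}
Work over $\F$. In degree $1$, replace each point $e$ that is not upper by $z_e$. This change is unitriangular, and the image of $\p_2$ lies in the span of the $z_e$.

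In degree $n-1$, consider the functionals $\zeta_e/\nu(e)$ for $e\notin L_{n-1}$ and the coordinate functionals $e^*$ for $e\in L_{n-1}$. Their dual basis $\{\hat e\}$ is unitriangular. The projection to $C'_{n-1}$ kills $\hat e$ for $e\in L_{n-1}$, and otherwise sends it to $\nu(e)$ times the basis vector indexed by $e$.

So the matrices of $\p_2,\dots,\p_{n-1}$ are those of $C'$, with zero rows and columns inserted and with the columns of the bridges doubled. Doubling a column commutes with taking rook matrices, because diagonal matrices normalize the unitriangular group.
\end{proof}

\section{Morse theory}
In this section we show that, given the numbers of critical points, every graphic complex with the right homology is a Morse complex. The classification follows.

\subsection{Setup}
From a point of index $1$ there are two descending trajectories, and from a point of index $n-1$ two ascending ones. For a generic metric they end at minima and maxima respectively. Hence every Morse complex on $M$ is graphic, and $\Gamma^*$ is balanced exactly when $M$ is orientable.

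Call a Morse function \emph{ordered} if its critical values increase with the index. Every Morse function can be made ordered without changing its critical points, and the values of points of one index can then be arranged in any order without changing the differential \cite[\S4]{Mil}. So we may work with handle decompositions. Let $M_k$ be the union of the handles of index at most $k$. Then $C_k=\Hm_k(M_k,M_{k-1};\Z)$.

We use the Basis Theorem \cite[Theorem 7.6]{Mil}: if a connected $n$-dimensional cobordism is built from $k$-handles only, with $2\le k\le n-2$, then any basis of its $k$-th relative homology is represented by the handles of such a decomposition.

\subsection{Realization of complexes}
The next lemma replaces the Basis Theorem in indices $1$ and $n-1$. We write $\Z_\eps$ for the integers twisted by a character $\eps$ with values $\pm1$.

\begin{lem}\label{l:handle}
Let $N$ be a connected manifold of dimension $n\ge3$ built from $0$- and $1$-handles, let $g=b_1(N)$, and let $\eps\colon\pi_1N\to\{\pm1\}$ be a character. Let $\Gamma$ be a connected signed graph with first Betti number $g$, which is balanced if and only if $\eps$ is trivial. Then any isomorphism $\varphi\colon\Ker D\to\Hm_1(N;\Z_\eps)$ is induced by a decomposition of $N$ into $0$- and $1$-handles whose $\eps$-twisted differential is $D$.
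\end{lem}

\begin{proof}
The signs define a character of $\pi_1\Gamma$, and $\Ker D$ is the first homology of $\Gamma$ twisted by it. We claim that $\varphi$ is induced by an isomorphism $\pi_1\Gamma\to\pi_1N$ matching the characters. For trivial $\eps$ this holds because the automorphism group of a free group of rank $g$ maps onto $GL_g(\Z)$. Otherwise each of the two groups has a basis $a_0,\dots,a_{g-1}$ in which only $a_0$ has sign $-1$. The twisted homology is then free on $a_1,\dots,a_{g-1}$, and we apply the same surjectivity to the free factor they generate.

Choose a spanning tree of $\Gamma$. The other edges give a basis of $\pi_1\Gamma$, and hence of $\pi_1N$. By Nielsen's theorem, any two bases are related by permutations, inversions and moves $a_i\mapsto a_ia_j$. The last move is a handle slide. So our basis is represented by the $1$-handles of a decomposition of $N$ with a single $0$-handle.

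The feet of these handles are disjoint discs in a sphere of dimension at least $2$, so an isotopy moves them to any prescribed positions. We can therefore subdivide the $0$-handle into a thickened copy of the tree, with each foot on the correct vertex.
\end{proof}

\begin{prop}\label{p:real}
Let $n\ge3$ and let $C$ be a graphic complex with $\Hm_*(C)\simeq\Hm_*(M;\Z)$. Suppose that some Morse function on $M$ has $\rk C_k$ critical points of index $k$ for all $k$. Then $C$, with its ordered bases, is the Morse complex of an ordered strong Morse function on $M$.
\end{prop}

\begin{proof}
Take the handle decomposition of the given function. Let $N=M_1$, and let $N^*$ be the union of the handles of indices $n-1$ and $n$. Both are connected and are built from $0$- and $1$-handles, the second after turning it upside down. Let $w$ be the orientation character. As $\pi_1N^*\to\pi_1M$ is onto, $w$ is trivial on $N^*$ exactly when $M$ is orientable. This happens exactly when the graph $\Gamma^*$ of $C$ is balanced.

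The core of this decomposition consists of the groups
\[
\Hm_1(N;\Z),\qquad \Hm_k(M_k,M_{k-1};\Z)\quad(2\le k\le n-2),\qquad \Hm_{n-1}(M,M_{n-2};\Z)/\Tors,
\]
with the connecting homomorphisms as differentials. By excision and Poincar\'e--Lefschetz duality, the dual of the last group is $\Hm_1(N^*;\Z_w)$. As an unbased complex, this core depends only on the filtration $M_1\subset\dots\subset M_{n-2}\subset M$. It has the same ranks and homology as $C'$. Choose an isomorphism $\varphi$ from $C'$ to it.

Now we change the handles while keeping the filtration. For $2\le k\le n-2$ the cobordism between $\p M_{k-1}$ and $\p M_k$ is connected. By the Basis Theorem we may assume that its handles represent $\varphi(X_k)$. Apply Lemma~\ref{l:handle} to $N$, the trivial character, $\Gamma$ and $\varphi_1$. Apply it also to $N^*$, $w$, $\Gamma^*$ and the inverse of the dual of $\varphi_{n-1}$. The new decomposition has graphs $\Gamma,\Gamma^*$ and based core $C'$, so its complex is $C$. It remains to arrange the critical values of each index in the prescribed order.
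\end{proof}

\subsection{The classification}
We can now state the main theorem in full. Theorem~\ref{t:orient} is its orientable rational case.

\begin{thm}\label{t:main}
Let $M$ be a closed connected manifold of dimension $n\ge2$, and let $\F$ be $\Q$ or $\F_p$ with $p$ odd. A rook sequence $(R_1,\dots,R_n)$ over $\F$ comes from a strong Morse function on $M$ if and only if the following conditions hold.
\begin{enumerate}[label=\roman*)]
\item $\#H_k=\dim\Hm_k(M;\F)$, and some Morse function on $M$ has $\#X_k$ critical points of index $k$ for all $k$.
\item $R_1$ is of balanced type.
\item $R_n^\dagger$ is of balanced type if $M$ is orientable, and of unbalanced type if it is not.
\item The bridges in iii) can be chosen so that the core of $R$ fits $A_1,\dots,A_{n-2}$ if $n\ge3$, and so that they are all homological if $n=2$.
\end{enumerate}
The function can be chosen ordered.
\end{thm}

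\begin{proof}[Proof for $n\ge3$]
Condition i) is clearly necessary. Conditions ii) and iii) follow from Lemma~\ref{l:graph}, and iv) follows from Lemma~\ref{l:core} and Theorem~\ref{t:alg}.

Conversely, Construction~\ref{c:graph} gives graphs $\Gamma$ and $\Gamma^*$ with rook matrices $R_1$ and $R_n^\dagger$ and with the chosen bridges. Let $C'$ be the core of a Morse complex of the function from i). By i)--iii) it has the same ranks and the same Betti numbers over $\F$ as the core of $R$. By iv) and Theorem~\ref{t:alg}, we can base $C'$ so that its rook sequence is the core of $R$.

Assemble $\Gamma$, $C'$ and $\Gamma^*$ into a graphic complex. It has the homology of $M$, and by Lemma~\ref{l:core} its rook sequence is $R$. Proposition~\ref{p:real} completes the proof.
\end{proof}

\begin{proof}[Proof for $n=2$]
Necessity of i)--iii) is proved as above. Let $x$ be a bridge, and take one of the two components that it joins in the proof of Lemma~\ref{l:graph}. Modulo $2$, the boundary of the sum of the maxima in this component is $x$ plus some lower points. This is a cycle, so the ends of $x$ in $\Gamma$ are connected by lower edges. Hence $x$ is not upper, and so it is homological.

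Conversely, take the graph $\Gamma^*$ of Construction~\ref{c:graph}. Its positive loops are the upper points of degree $1$ and the homological points that are not bridges. Omit the upper points for now. Thicken the graph to a surface, twisting the bands $y_i$ only. Place the homological loops in interlaced couples. If one is left over, then $M$ is non-orientable, and we interlace it with $y_0$. Let no other loops interlace, and attach the edges of the tree outside the loops.

The result is a boundary connected sum of a disc, M\"obius bands, punctured tori and at most one punctured Klein bottle. Its boundary is thus one circle. Cap it with a disc $v_0$, the lowest point of $X_0$. For each pair $(e,v)$ of degree $0$, insert a small untwisted loop $e$ bounding a new disc $v$.

The closed surface has the Euler characteristic and the orientability of $M$, so it is diffeomorphic to $M$. Turn the decomposition upside down. Then $\p_2^\dagger$ is the incidence matrix of $\Gamma^*$. Also $\p e=\pm(v-v_0)$ for the inserted loops, and $\p_1$ vanishes on the other edges. So the rook sequence is $R$.
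\end{proof}

\subsection{Consequences and remarks}
The first part of the next statement extends the integrality of the numbers on short pairs \cite[\S2.5]{PT}. The second extends \cite[\S5.2]{PT} from one number to any finite list, and to dimension three. On surfaces only $\pm1$ and $\pm2$ occur.

\begin{cor}
\leavevmode
\begin{enumerate}[label=\arabic*)]
\item Let $\mathcal P$ be a set of pairs of a strong Morse function over $\Q$ that contains every pair lying inside one of its members. Then $\prod_{P\in\mathcal P}\lambda_P$ is an integer.
\item If $n\ge3$, any finite list of elements of $\F^*$ occurs among the Bruhat numbers of one function on $M$, on pairs of any prescribed degrees between $1$ and $n-2$.
\end{enumerate}
\end{cor}

\begin{proof}
1) Pairs of degrees $0$ and $n-1$ carry integers. For the others, every denominator in \eqref{e:main} cancels in the product.

2) By Theorem~\ref{t:alg}, three nested pairs with numbers $b,\ a/b,\ 1/a$, from the inside out, come from a matrix in $GL_3(\Z)$ for any positive integers $a,b$. Over $\F_p$, two pairs with numbers $\lambda,\lambda^{-1}$ come from a matrix in $GL_2(\Z)$. Add such acyclic complexes, in the prescribed degrees, as direct summands to a Morse complex. Births of critical points provide the required ranks, so Proposition~\ref{p:real} applies.
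\end{proof}

\begin{rem}
The second half of i) is the only condition that is not determined by homology. Given the other conditions, births show that it holds as soon as $R$ has enough pairs in each degree $1,\dots,n-2$. For $n=3$ it says that $\#X_1-\#X_0+1$ is at least the Heegaard genus of $M$.
\end{rem}

\begin{rem}\label{r:cup}
For an ordered function, the rook sequence is the whole B-data of \cite{PT}. For other functions the interleaving of indices detects cup products. On $S^2\times S^4$ the homological point of index $4$ can lie below the one of index $2$. On $\mathbb{CP}^3$ it cannot, since a sublevel set on which the square of a class is non-zero carries the class itself.
\end{rem}

\section{The torsion of a Morse function}
In this section we prove Theorems~\ref{t:values} and~\ref{t:twisted} and Corollary~\ref{c:iff}.

\subsection{Rational values}
We read the values off the classification.

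\begin{proof}[Proof of Theorem~\ref{t:values}]
Let $n=2$. If $M$ is orientable, all numbers are $\pm1$. Otherwise $t(M)=2$ and $|\tau|=2^{j+1}$, where $j\le b_1$ is the number of bridges. Every such $j$ occurs: take one minimum and $j+1$ maxima, put $2$ on every pair, and place the homological points of degree $1$ below the lower ones.

Let $n\ge3$. Denote by $p_k$ and $q_k$ the products of the $m_\sigma$ over the links of degree $k$ in the core of kinds (homological, lower) and (upper, homological) respectively. In the alternating product of \eqref{e:main} the factors $r_{PQ}$ cancel, and so do the links of kind (upper, lower). The $d_P$ contribute $\prod_{k\le n-2}|A_k|^{(-1)^{k+1}}$.

If $M$ is non-orientable and there are $j$ bridges, the pairs of degree $n-1$ contribute $2^{(-1)^n(j+1)}$. One of these factors accounts for $A_{n-1}=\Z/2$. Each upper bridge cancels another, because the number on its pair was halved in the core. Thus
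\[
\frac{|\tau(f,\Q)|}{t(M)}=2^{(-1)^nh}\prod_{k=1}^{n-1}\Bigl(\frac{p_k}{q_k}\Bigr)^{(-1)^{k+1}},
\]
where $h\le\beta$ is the number of homological bridges. We have $p_k=q_k=1$ if $b_k=0$. Also $q_1=p_{n-1}=1$, since the core has no upper points of degree $1$ and no lower points of degree $n-1$. So the value lies in the stated set.

To attain all values, start with the rook sequence of a function with one minimum and one maximum, and keep its numbers $d_P$. Add a pair with $d_P=1$ in each degree $1,\dots,n-2$, and add $\beta$ pairs of degree $n-1$. Births show that i) still holds. Reorder each $X_k$ so that upper points come first, then homological ones, then lower ones, keeping the order within each kind.

If $M$ is non-orientable, put $2$ on all pairs of degree $n-1$ and declare all homological points of that degree to be bridges. Then iii) holds and $h=\beta$. Whenever $b_k\ne0$, the core has links of kind (homological, lower) if $k\le n-2$, and of kind (upper, homological) if $k\ge2$. Choose the $m_\sigma$ freely and define the numbers of the core by \eqref{e:main}. Theorem~\ref{t:main} realizes the result.
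\end{proof}

\subsection{Twisted coefficients}
Let $n\ge3$. Take an ordered strong Morse function $f$ with one minimum and one maximum, and let $C$ be its twisted complex over $S$. Besides reordering points of one index, we use three standard handle moves; see \cite{Ker}.
\begin{itemize}
\item A birth adds a direct summand $S\xrightarrow{1}S$ to $C$.
\item For $2\le k\le n-2$, a slide replaces a basis element $x$ of $C_k$ by $x+gy$, for any other basis element $y$ and any $g\in G$. Since $G$ generates $S$ additively, every elementary change of basis over $S$ is realized.
\item A foot of a $1$-handle $c$ can be slid along any loop $\gamma$ in the union of the $0$-handle and the other $1$-handles. This replaces the generator $c$ of $\pi_1M_1$ by $c\gamma$.
\end{itemize}

\begin{lem}\label{l:mid}
Let $2\le k\le n-2$ and $\Hm_k(M;\rho)\ne0$. For any non-zero $r,s\in S$ there is a function with torsion $\tau(f,\rho)(r/s)^{(-1)^{k+1}}$.
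\end{lem}

\begin{proof}
Choose a cycle $z\in C_k$ and a cocycle $\zeta\colon C_k\to S$ with $\theta=\zeta(z)\ne0$. They exist over $K$, and we clear denominators. By two births create points $a,b,c,d$ of indices $k-1,k,k,k+1$ with $\p b=a$ and $\p d=c$. By slides pass to the basis of degree $k$ formed by
\[
c'=c+(r+s)z+s\theta b,\qquad x'=x+\zeta(x)b\quad(x\in X_k),\qquad b,
\]
in this order. For an old chain $y=\sum y_xx$ write $y'=\sum y_xx'=y+\zeta(y)b$.

We have $\p c'=s\theta a$, $\p x'=\p x+\zeta(x)a$ and $\p b=a$. The first column of the new $\p_k$ clears the rest of row $a$. So $R_k$ gains the entry $s\theta$ and is otherwise unchanged.

For an old point $y$ of index $k+1$ we have $\p y=(\p y)'$, since $\zeta(\p y)=0$. Also
\[
\p d=c'-(r+s)z'+r\theta b .
\]
The row of the highest point $b$ thus has a single non-zero entry, which clears the rest of column $d$. So $R_{k+1}$ gains the entry $r\theta$ and is otherwise unchanged. The other differentials gain only zero rows and columns. The torsion is therefore multiplied by $(r\theta/s\theta)^{(-1)^{k+1}}$.
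\end{proof}

\begin{lem}\label{l:one}
Let $\Hm_1(M;\rho)\ne0$. There is $\mu\in K^*$ such that, for every non-zero $r\in S$, some function has torsion $\tau(f,\rho)\mu r$.
\end{lem}

\begin{proof}
A loop $\gamma\in\pi_1M_1$ defines a chain $[\gamma]\in C_1$, with $[\gamma\gamma']=[\gamma]+\rho(\gamma)[\gamma']$. It is a cycle if $\rho(\gamma)=1$. Such cycles span all $1$-cycles over $K$. This is clear if $\rho$ is trivial. Otherwise take a generator $x_0\in X_1$ with $\rho(x_0)\ne1$. Its commutators with the other generators $x$ give the cycles $(1-\rho(x))x_0+(\rho(x_0)-1)x$. These are $\#X_1-1$ independent cycles, as required.

So there is a loop $\gamma$ with $\rho(\gamma)=1$ such that $z=[\gamma]$ is non-zero in homology over $K$. In a basis that brings $C\otimes K$ to rook form, $z$ is a boundary plus a non-zero combination of homological vectors. Let $h$ be the highest of them that occurs, and let $\mu$ be its coefficient.

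The map $\gamma\mapsto[\gamma]$ is additive on the kernel of $\rho$, and conjugation by $\gamma'$ multiplies it by $\rho(\gamma')$. Hence $rz=[\gamma_r]$ for some loop $\gamma_r$ in this kernel. Create points $c,d$ of indices $1,2$ with $\p d=c$, and slide $c$ along $\gamma_r$. The new point $c'=c+rz$ has $\p c'=0$, and $\p d=c'-rz$. Make $c'$ the lowest point of index $1$ and $d$ the highest of index $2$. Modulo the earlier columns, column $d$ is $-r\mu h$ plus lower terms. So one new pair $(d,h)$ appears, with number $-r\mu$, and all other pairs keep their numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:twisted}]
The last assertion is Lemma~\ref{l:mid}. If $\Hm_1(M;\rho)\ne0$ and the torsion is constant, Lemma~\ref{l:one} shows that every non-zero $r\in S$ lies in $G$. Hence $K^*=G$.

For degree $n-1$, pass to $-f$ and to the character $\rho^*=w\rho^{-1}$ of $\pi$, which has the same $S$ and $G$. This replaces each differential $\p$ by $\p^\dagger$. So $\tau(-f,\rho^*)=\tau(f,\rho)^{(-1)^{n+1}}$ for every $f$, and $\Hm_1(M;\rho^*)$ is dual to $\Hm_{n-1}(M;\rho)$. The previous case applies. This proves necessity.

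Sufficiency follows the argument of \cite[\S\S4.1, 4.3]{PT}. Suppose that twisted homology vanishes for $0<k<n$, and let $f$ be arbitrary. It is shown there that $\tau(f,\rho)$ is the Reidemeister torsion of $M$ with respect to the homology basis formed by the homological vectors of $f$. The space $\Hm_0(M;\rho)$ is non-zero only for trivial $\rho$, and its basis vector is then the class of a point. The space $\Hm_n(M;\rho)$ is non-zero only for $\rho=w$. The fundamental cycle then has a coefficient in $G$ at every maximum, so the basis vector is the fundamental class up to $G$. Thus the homology basis does not depend on $f$ up to $G$, and neither does the torsion.
\end{proof}

\subsection{When the torsion is constant}
It remains to specialize to trivial $\rho$.

\begin{proof}[Proof of Corollary~\ref{c:iff}]
Here $K$ is the prime field and $G=\{\pm1\}$. So $K^*=G$ exactly in characteristics $2$ and $3$. For $n\ge3$ the claim is therefore Theorem~\ref{t:twisted}.

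Let $n=2$ and let the characteristic be different from $2$ and $3$. As in the proof of Theorem~\ref{t:values}, Theorem~\ref{t:main} shows that $\tau=\pm1$ on an orientable surface. On a non-orientable one it shows that $\tau$ takes the values $\pm2^{j+1}$ with $0\le j\le\dim\Hm_1(M;\F)$. Since $2\ne\pm1$, these coincide only if $\Hm_1(M;\F)=0$.
\end{proof}

\begin{rem}
Let $n\ge3$ and suppose that $\Hm_k(M;\F_p)\ne0$ for some $0<k<n$. Apply Lemmas~\ref{l:mid} and~\ref{l:one} with $S=\F_p$, using the duality above if $k=n-1$. They show that $\tau(f,\F_p)$ takes every value in $\F_p^*/\pm1$.
\end{rem}

\begin{thebibliography}{Mac}

\bibitem[Bar]{Bar} S. A. Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. 21 (1994), 93--115.

\bibitem[BM]{BM} V. Blomer, S. H. Man, \emph{Bounds for Kloosterman sums on $\mathrm{GL}(n)$}, arXiv:2208.01295.

\bibitem[Cas]{Cas} R. Casals, \emph{On wall-crossing coordinates in Cerf theory}, arXiv:2601.07776.

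\bibitem[DR]{DR} R. D\k{a}browski, M. Reeder, \emph{Kloosterman sets in reductive groups}, J. Number Theory 73 (1998), 228--255.

\bibitem[Ker]{Ker} M. Kervaire, \emph{Le th\'eor\`eme de Barden--Mazur--Stallings}, Comment. Math. Helv. 40 (1965), 31--42.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mil]{Mil} J. Milnor, \emph{Lectures on the h-cobordism theorem}, Princeton University Press, 1965.

\bibitem[PT]{PT} P. Pushkar, M. Tyomkin, \emph{Enhanced Bruhat decomposition and Morse theory}, arXiv:2012.05307. References follow the numbering of the December 2020 text.

\bibitem[PT2]{PT2} P. E. Pushkar, M. Tyomkin, \emph{Bruhat numbers of a strong Morse function}, Dokl. RAN. Math. Inf. Proc. Upr. 507 (2022), 57--60.

\bibitem[Zas]{Zas} T. Zaslavsky, \emph{Signed graphs}, Discrete Appl. Math. 4 (1982), 47--74.

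\end{thebibliography}

\end{document}
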